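\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.6cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^\intercal}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}

\title{On the maximum $k$-th eigenvalue of graphs\\ with a prescribed order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_k(G)$ be the $k$-th largest adjacency eigenvalue of a graph $G$. The Brualdi--Hoffman and Brualdi--Solheid problems ask for the maximum of $\lambda_1$ over the graphs of a given size and over the connected graphs of a given order and size. We treat both problems for every $k$. For $m \ge Ck^{23}$, we prove that $k$ disjoint quasi-complete graphs of size $\lfloor m/k \rfloor$ give the exact maximum of $\lambda_k$ over the graphs with $m$ edges. For connected graphs with $n$ vertices and $n-1+e$ edges, we find the maximum asymptotically as $n/k \to \infty$, uniformly for $0 \le e \le n^2/(2k)$. When $k \ge 4$ and $e/n$ is below an explicit optimal threshold, we obtain a sharp bound for large $n$, attained by a family that has no counterpart for the spectral radius.
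\end{abstract}

\noindent{\bf Keywords:} $k$-th eigenvalue, spectral radius, connected graph, edge partition.

\smallskip\noindent{\bf Mathematics Subject Classification:} 05C50, 05C35.

\section{Introduction}

All graphs below are finite and simple. The eigenvalues of the adjacency matrix $A(G)$ of a graph $G$ are listed as $\lambda_1(G) \ge \lambda_2(G) \ge \cdots$, and $\rho(G) = \lambda_1(G)$ is the \emph{spectral radius}. We write $\cC_{n,e}$ for the set of connected graphs with $n$ vertices and $n-1+e$ edges, so that $e$ is the cyclomatic number.

If $m = \binom q2 + t$ with $0 \le t < q$, then the \emph{quasi-complete graph} $\cR_m$ consists of $K_q$ and, when $t>0$, one more vertex with $t$ neighbors in $K_q$. Brualdi and Hoffman \cite{BH} asked for the largest spectral radius of a graph with $m$ edges and settled the case $t=0$. The full answer dates from 1988.

\begin{theorem}[Rowlinson \cite{Row}]\label{row_th}
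A graph $G$ with $m$ edges satisfies $\rho(G) \le \rho(\cR_m)$, with equality only if $G$ is $\cR_m$ up to isolated vertices.
\end{theorem}

Brualdi and Solheid \cite{BS} raised the same question for $\cC_{n,e}$. Let $\cD_{n,e}$ and $\cV_{n,e}$ be the members of $\cC_{n,e}$ obtained from $\cR_e$ and $K_{1,e}$, respectively, by adding isolated vertices and then a universal vertex. After the work of Cvetkovi\'c and Rowlinson \cite{CR} and Bell \cite{Bell}, Damnjanovi\'c \cite{Dam} compared these two graphs and solved the problem for $e \le 130$ and for $n \ge e+2+13\sqrt e$. The remaining cases were settled in 2026 with computer assistance.

\begin{theorem}[Stevanovi\'c \cite{Ste}]\label{ste_th}
Every graph of maximum spectral radius in $\cC_{n,e}$ is isomorphic to $\cD_{n,e}$ or $\cV_{n,e}$.
\end{theorem}

Much less is known about the other eigenvalues, for which there is no reduction to threshold graphs. Hong \cite{Hong93} asked for the best bound on $\lambda_k$ in terms of the order. This is open in general, and $k$ disjoint cliques are not optimal once $k \ge 4$; see \cite{Nik, Linz, STW}. Hong \cite{Hong86} and Shao \cite{Shao} treated trees, where the maximum is asymptotic to $\sqrt{n/k}$. The eigenvalue $\lambda_2$ is accessible because the signs of an eigenvector give two disjoint subgraphs of spectral radius at least $\lambda_2$; see \cite{Pow}. Wang, Geng and Guo \cite{WGG} proved that $\lambda_2 \le \sqrt{m-n/2}$ for connected graphs and asked about an analogue for $\lambda_k$. A general bound follows from the recently proved square energy conjecture, which extends Hong's inequality $\rho^2 \le 2m-n+1$.

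\begin{theorem}[Liu, Tang and Zhang \cite{LTZ}]\label{ltz_th}
The squares of the positive eigenvalues of a connected graph with $n$ vertices and $m$ edges sum to at most $2m-n+1$.
\end{theorem}

Thus $\lambda_k < \sqrt{(n+2e)/k}$ on $\cC_{n,e}$. For fixed $k$, this turns out to be off by a constant factor for all but finitely many positive ratios $e/n$.

Our first result extends Theorem \ref{row_th} to every eigenvalue.

\begin{theorem}\label{size_th}
There is an absolute constant $C$ such that, for all $k \ge 1$ and $m \ge Ck^{23}$, the maximum of $\lambda_k$ over the graphs with $m$ edges equals $\rho(\cR_{\lfloor m/k \rfloor})$. If $k \mid m$, then the only extremal graph, up to isolated vertices, is the disjoint union of $k$ copies of $\cR_{m/k}$.
\end{theorem}

Now let $\Lambda_k(n,e)$ be the maximum of $\lambda_k$ on $\cC_{n,e}$. Put $\theta_j = \frac{j-3}{j-1}$ for $j \ge 4$ and $\theta_j = 0$ for $j \le 3$. For an integer $0 \le c < k$ and a real $0 \le y < \frac12$, define
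\[
F_k\Bigl(\frac c2 + y\Bigr) = k - c - \max\Bigl\{ \frac{y^2}{1-y},\ \theta_{k-c}\, y \Bigr\},
\]
and let $F_k(x) = 0$ for $x \ge k/2$. Finally, let $\Phi_k(n,e)$ be the largest $L>0$ such that $L\,F_k(e/L) \le n$.

\begin{theorem}\label{asym_th}
Uniformly for $k \ge 2$ and $0 \le e \le n^2/(2k)$, we have
\[
\Lambda_k(n,e) = (1+o(1))\sqrt{\Phi_k(n,e)} \qquad \text{as } n/k \to \infty .
\]
\end{theorem}

In the definition of $F_k$, the integer $c$ counts cliques, and the term $y^2/(1-y)$ comes from a graph of type $\cV$. The term $\theta_{k-c}\,y$ comes from a third construction. Let $\cS_k(w,p)$ consist of $k$ pairwise nonadjacent \emph{hubs}, $w$ vertices of degree two joined to each pair of hubs, and $p$ pendant vertices at each hub. This graph is not a union of $k$ separate maximizers of the spectral radius, yet it is exactly extremal.

\begin{theorem}\label{sparse_th}
Let $k \ge 4$ and
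\[
0 < \alpha < \alpha_k := \frac{(k-1)(k-3)}{2k(k-1)(k-2) - (k-3)^2}.
\]
If $n$ is sufficiently large and $e \le \alpha n$, then every $G \in \cC_{n,e}$ satisfies
\[
\lambda_k(G) \le \sqrt{\frac{n-3+\theta_k e}{k}},
\]
with equality if and only if $G \cong \cS_k(w,p)$ for some $w \ge 1$ and $p \ge 0$. Throughout this range, $\Lambda_k(n,e)^2 = (n+\theta_k e)/k + O_k(1)$. The constant $\alpha_k$ cannot be increased.
\end{theorem}

When $e/n$ is large, the graphs $\cD_{n,e}$ return. Let $\Delta_k(n,e)$ be the maximum of $\min_{i \le k} \rho(\cD_{n_i,e_i})$ subject to $\sum n_i \le n$ and $\sum e_i \le e$.

\begin{theorem}\label{dense_th}
For each $k \ge 2$ there is a $C_k$ such that $C_k n \le e \le n^2/(3k)$ implies
\[
\Delta_k(n-1,e) \le \Lambda_k(n,e) \le \Delta_k(n-1,e) + C_k/e .
\]
\end{theorem}

Theorems \ref{size_th} and \ref{dense_th} rest on the following substitute for the sign partition of a second eigenvector. It is in the spirit of the higher-order Cheeger inequalities \cite{LOT}, but it loses nothing in the eigenvalue.

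\begin{proposition}\label{part_prop}
There is an absolute constant $c_1>0$ with the following property. Let $G$ have $m$ edges, $\lambda_k(G)>0$ and $2m \le (k + c_1k^{-10})\lambda_k(G)^2$. Then the edges of $G$ can be partitioned into spanning subgraphs $G_1, \ldots, G_k$ such that $\rho(G_i) \ge \lambda_k(G)$ for all $i$, with at least one strict inequality if $\lambda_1(G) > \lambda_k(G)$.
\end{proposition}

We prove Proposition \ref{part_prop} in Section \ref{sc_part} and deduce Theorems \ref{size_th} and \ref{dense_th} in Section \ref{sc_clique}. Sections \ref{sc_comp} and \ref{sc_sparse} contain the proofs of Theorems \ref{asym_th} and \ref{sparse_th}. Only Theorem \ref{dense_th} depends on Theorem \ref{ste_th}.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $J$ for an all-ones matrix and $\one_S$ for the indicator vector of a set $S$. Inequalities between vectors or matrices are entrywise, whereas $\preceq$ is the positive semidefinite order. Interlacing and the inequalities of Weyl and Ky Fan are used freely. A graph with $m$ edges has $\sum_i \lambda_i^2 = 2m$. If it is bipartite, with maximum degrees $d_1$ and $d_2$ on its two sides, then $\rho \le \sqrt m$ and $\rho \le \sqrt{d_1d_2}$.

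The graph $\cS_j(w,p)$, $j \ge 2$, has order $j + w\binom j2 + jp$ and cyclomatic number at most $w\binom j2$. The Gram matrix of the neighborhoods of its hubs is $(p+(j-2)w)I + wJ$, so
\begin{equation}\label{s_eig}
\lambda_j(\cS_j(w,p))^2 = p + (j-2)w .
\end{equation}

Let $Z_1 = (1)$, and for $j \ge 2$ let $Z_j = (jI-J)/(j-1)$, a matrix of order $j$. It is positive semidefinite, with unit diagonal and negative off-diagonal entries. Hence $\tr(Z_j\Gamma) \le \tr \Gamma$ whenever $\Gamma \ge 0$. Moreover, for $j \ge 2$ and $|S| = s$,
\begin{equation}\label{z_form}
\one_S\tp Z_j \one_S = \frac{s(j-s)}{j-1} = 1 + \frac{j-3}{j-1}(s-1) - \frac{(s-1)(s-2)}{j-1}.
\end{equation}

\begin{lemma}\label{schur_lemma}
Let $N = \left[\begin{smallmatrix} N_1 & B\\ B\tp & N_2 \end{smallmatrix}\right] \ge 0$ be symmetric, with $N_1$ of order $j$. If $\lambda_j(N) \ge \lambda > \|N_2\|$, then $(\lambda I - N_2)^{-1} \ge 0$ and $N_1 - \lambda I + B(\lambda I - N_2)^{-1}B\tp \succeq 0$.
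\end{lemma}
\begin{proof}
The first claim follows from the Neumann series. The matrix in the second is the Schur complement of the negative definite block $N_2 - \lambda I$ in $N - \lambda I$. It therefore has as many nonnegative eigenvalues as $N - \lambda I$, which has at least $j$.
\end{proof}

\begin{lemma}\label{pad_lemma}
Let $H$ have fewer than $n$ vertices, cyclomatic number at most $e$, and at most $\binom n2 - (n-1+e)$ nonadjacent pairs. Then $\Lambda_k(n,e) \ge \lambda_k(H)$.
\end{lemma}
\begin{proof}
Add vertices until the order is $n$. Join one new vertex to the other new vertices and to one vertex of each component of $H$. This creates no cycle. The last hypothesis allows us to reach size $n-1+e$ by adding edges at the new vertices. Since $H$ remains induced, interlacing applies.
\end{proof}

The function $F_k$ is nonincreasing and right-continuous, and it satisfies
\[
F_k(x + c/2) = F_{k-c}(x) \quad (0 \le c \le k), \qquad k-2x \le F_k(x) \le \max\{0, k+1-2x\}.
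\]
Thus $\Phi_k(n,e)$ is well defined for all real $n>0$ and $e \ge 0$, and
\begin{equation}\label{phi_bounds}
\max\Bigl\{ \frac nk,\ \frac{2e}k,\ \frac{n+2e}{k+1} \Bigr\} \le \Phi_k(n,e) \le \frac{n+2e}{k}.
\end{equation}
Also, $\Phi_k$ is homogeneous of degree one and nondecreasing in both arguments. It follows that $t \mapsto \Phi_k(1,t)$ is continuous for $t>0$, while \eqref{phi_bounds} gives continuity at $t=0$.

\section{Edge partitions}\label{sc_part}

All implied constants in this section are absolute. We first locate $k$ nearly complete subgraphs.

\begin{lemma}\label{core_lemma}
There are absolute constants $c_0, C_0>0$ such that the following holds for $0<\eps \le c_0k^{-2}$ and $\eta = C_0k^{1/2}\eps^{1/4}$. Let $G$ have $m$ edges and adjacency matrix $A$. Suppose that $\lambda = \lambda_k(G)>0$ and $2m \le (k+\eps)\lambda^2$. Then there are disjoint vertex sets $Q_1,\ldots,Q_k$ such that:
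\begin{enumerate}[label=\textbf{(\roman*)}]
\item $\bigl| |Q_i| - \lambda \bigr| \le \eta\lambda$ for all $i$, and $\bigl\| A - \sum_i \one_{Q_i}\one_{Q_i}\tp \bigr\| \le \eta\lambda$;
\item $(A^2)_{uv} \ge \lambda/2$ whenever $u$ and $v$, possibly equal, lie in the same $Q_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\tau = k\sqrt\eps$. Let $X$ be $\lambda$ times the orthogonal projection onto the span of orthonormal eigenvectors for $\lambda_1,\ldots,\lambda_k$. Then $X^2 = \lambda X$, and $X_{uv} = \xi_u\tp\xi_v$ for some $\xi_v \in \mathbb{R}^k$. If $r_v$ is the squared norm of column $v$ of $A-X$, then
\[
\sum_v r_v = \|A-X\|_F^2 = \sum_{i \le k}(\lambda_i-\lambda)^2 + \sum_{i>k}\lambda_i^2 \le 2m - k\lambda^2 \le \eps\lambda^2 .
\]
Consider the matrix $N$ with entries
\[
N_{uv} = \frac{X_{uv}(X_{uv}-1)}{\sqrt{(1+X_{uu})(1+X_{vv})}} .
\]
Its rank is at most $k^2+k$. The denominator is at least $1+|X_{uv}|$ and $A_{uv} \in \{0,1\}$, so $|N_{uv}| \le |A_{uv}-X_{uv}|$. Since $\sum_v |N_{vv}|$ is at most the sum of the singular values of $N$,
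\[
\sum_v \frac{X_{vv}\,|X_{vv}-1|}{1+X_{vv}} \le \sqrt{k^2+k}\,\|N\|_F \le \sqrt2\,\tau\lambda .
\]
Let $U$ comprise the vertices with $|X_{vv}-1| \le 0.01$ and $r_v \le 10^{-6}\lambda$. The two estimates above give $\sum_{v \notin U} X_{vv} = O(\tau\lambda)$. The degrees satisfy $d_v \le 2\lambda X_{vv} + 2r_v$, so $\sum_{v \notin U} d_v = O(\tau\lambda^2)$. By comparing inner products of columns of $A$ and $X$, we also get
\begin{equation}\label{codeg}
|(A^2)_{uv} - \lambda X_{uv}| \le 0.01\lambda \qquad (u,v \in U).
\end{equation}
Let $W$ be the set of vertices of $U$ with at most $0.01\lambda$ neighbors outside $U$. Then $|U \setminus W| = O(\tau\lambda)$, and \eqref{codeg} with $u=v$ yields $\sum_{v \notin W} d_v = O(\tau\lambda^2)$.

For $u,v \in W$, write $u \approx v$ if $X_{uv} \ge 0.1$. By \eqref{codeg}, such vertices have at least $0.08\lambda$ common neighbors in $U$. At most $10^4r_u \le 0.01\lambda$ neighbors $w$ of $u$ have $X_{uw}<0.99$, and likewise for $v$. Hence some $w \in U$ has $X_{uw}, X_{vw} \ge 0.99$, which places $\xi_w$ within distance $0.2$ of both $\xi_u$ and $\xi_v$. Consequently,
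\[
u \approx v \quad\Longrightarrow\quad \|\xi_u-\xi_v\| \le 0.4 \quad\Longrightarrow\quad X_{uv} \ge 0.91 .
\]
Conversely, $\|\xi_u-\xi_v\| \le 0.8$ implies $X_{uv} \ge 0.67$. Thus $\approx$ is an equivalence relation on $W$, and its classes satisfy (ii) by \eqref{codeg}.

Let $A^* = \sum_Q \one_Q\one_Q\tp$, summed over all classes. For $u,v \in W$, the entry $A^*_{uv}$ is the element of $\{0,1\}$ nearest to $X_{uv}$, so $|A_{uv}-A^*_{uv}| \le 2|A_{uv}-X_{uv}|$. Therefore
\[
\|A-A^*\|_F^2 \le 4\eps\lambda^2 + 2\sum_{v \notin W} d_v = O(\tau\lambda^2),
\]
and so $\|X-A^*\| = O(\sqrt\tau\lambda)$. The nonzero eigenvalues of $A^*$ are the class sizes. By Weyl's inequality, the $k$ largest classes have size $(1+O(\sqrt\tau))\lambda$ and the others have size $O(\sqrt\tau\lambda)$. The $k$ largest classes thus satisfy (i).
\end{proof}

The next proof borrows two standard devices from Markov chain theory. One is to subtract rank-one matrices from a power of a nonnegative matrix while keeping it nonnegative, as in Nummelin's splitting \cite{Num}. The other is that the minimum of two superharmonic functions is superharmonic.

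\begin{proof}[Proof of Proposition \ref{part_prop}]
Apply Lemma \ref{core_lemma} with $\eps = c_1k^{-10}$. Then $k\sqrt\eta = O(c_1^{1/8})$, which we may take as small as we wish. Fix $\lambda$ with $(1-\eta)\lambda_k(G) \le \lambda < \lambda_k(G)$.

\medskip\noindent\emph{Step 1: nonnegative test vectors.}
Let $Y$ have the columns $y_i = \sqrt{\lambda/2}\,\one_{Q_i}$, and define $E$ by
\begin{equation}\label{e_def}
YY\tp - E = A^2 + \lambda A - 2\lambda^2 I = (A-\lambda I)(A+2\lambda I).
\end{equation}
Lemma \ref{core_lemma}(ii) gives $A^2 \ge YY\tp$, hence
\begin{equation}\label{e_sign}
E \le 2\lambda^2I - \lambda A .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the column space of $Y$. By Lemma \ref{core_lemma}(i), in operator norm,
\[
A = \lambda(\Pi + O(\eta)), \qquad YY\tp = \tfrac12\lambda^2(\Pi+O(\eta)), \qquad E = \lambda^2\bigl(2I - \tfrac32\Pi + O(\eta)\bigr).
\]
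So $\frac13\lambda^2 I \preceq E \preceq 3\lambda^2I$, and the matrix $K = Y\tp E^{-1}Y$ satisfies $\|K-I\| = O(\eta)$. Expanding $E^{-1}$ in powers of the nonnegative matrix $3\lambda^2I-E$ shows that $E^{-1} \ge 0$.

The matrix \eqref{e_def} has at least $k$ positive eigenvalues, so $E^{-1/2}YY\tp E^{-1/2}$ has $k$ eigenvalues above $1$. These are the eigenvalues of $K$, whence $K-I$ is positive definite. Set
\[
\mu_i = K_{ii}-1>0, \qquad h_i = \mu_i^{-1/2}E^{-1}y_i .
\]
Then $h_i \ge 0$ and $Eh_i \ge 0$, so \eqref{e_sign} gives $Ah_i \le 2\lambda h_i$. Furthermore,
\begin{equation}\label{gain}
h_i\tp(A^2+\lambda A-2\lambda^2I)h_i = \frac{\sum_l K_{il}^2 - K_{ii}}{\mu_i} \ge K_{ii} > 1 .
\end{equation}
For $j \ne i$, the positive definiteness of $K-I$ yields
\begin{equation}\label{coupling}
h_i\tp Eh_j = \frac{K_{ij}}{\sqrt{\mu_i\mu_j}} \le 1, \qquad \sum_{l \ne i}(y_l\tp h_i)^2 \le \frac{((K-I)^2)_{ii}}{\mu_i} \le \|K-I\| = O(\eta).
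\end{equation}

\noindent\emph{Step 2: two test vectors barely overlap.}
Fix $i \ne j$ and write $a = h_i$, $b = h_j$. We claim that
\begin{equation}\label{overlap}
\lambda\sum_{u,v} A_{uv}\min\{a_ua_v,\ b_ub_v\} = O(\sqrt\eta).
\end{equation}
Let $z$ be the entrywise minimum of $a$ and $b$, and put $a' = a-z$, $b' = b-z$. The off-diagonal entries of $E$ are nonpositive. Hence $(Ez)_v \ge (Ea)_v$ if $z_v = a_v$, and similarly if $z_v = b_v$. Thus $Ez \ge 0$, and \eqref{coupling} gives
\[
z\tp Ez \le b\tp Ez = z\tp Eb \le a\tp Eb \le 1, \qquad z\tp Ea \le b\tp Ea .
\]
In particular, $\|z\|^2 \le 3/\lambda^2$. Since $a'$ and $b'$ are nonnegative with disjoint supports, \eqref{e_sign} gives
\begin{equation}\label{cross}
\lambda\,(a')\tp Ab' \le -(a')\tp Eb' = (z\tp Ea - b\tp Ea) + z\tp Eb - z\tp Ez \le 1 .
\end{equation}
Using $z \le a$ for $l \ne i$ and $z \le b$ for $l=i$, we obtain $\sum_l (y_l\tp z)^2 = O(\eta)$ from \eqref{coupling}. Lemma \ref{core_lemma}(i) now shows that
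\begin{equation}\label{zaz}
\lambda\, z\tp Az \le 2\sum_l (y_l\tp z)^2 + O(\eta\lambda^2)\|z\|^2 = O(\eta).
\end{equation}
For all $u$ and $v$, we have
\[
\min\{a_ua_v,\ b_ub_v\} \le z_uz_v + \sqrt{z_uz_v\,(a'_ub'_v + b'_ua'_v)} .
\]
Indeed, the left side equals $z_uz_v$ if $a'$ or $b'$ vanishes at both vertices. Otherwise we may assume that $a'_u, b'_v>0$, and then it equals $z_uz_v + \min\{a'_uz_v,\ z_ub'_v\}$. Summing over the adjacent pairs and applying the Cauchy--Schwarz inequality with \eqref{cross} and \eqref{zaz}, we reach \eqref{overlap}.

\medskip\noindent\emph{Step 3: the partition.}
Assign each edge $uv$ to a subgraph $G_i$ for which $(h_i)_u(h_i)_v$ is largest, and let $A_i = A(G_i)$. By \eqref{overlap}, we have $\lambda h_i\tp(A-A_i)h_i = O(k\sqrt\eta)$. Since $0 \le A_ih_i \le Ah_i \le 2\lambda h_i$,
\[
h_i\tp(A^2-A_i^2)h_i = \bigl((A+A_i)h_i\bigr)\tp(A-A_i)h_i \le 4\lambda h_i\tp(A-A_i)h_i .
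\]
If $c_1$ is small enough, then \eqref{gain} gives $h_i\tp(A_i^2+\lambda A_i-2\lambda^2I)h_i \ge \frac12$. Also, $\|h_i\|^2 \le 3\lambda^{-2}h_i\tp Eh_i \le 4/(\lambda^2\mu_i)$. Therefore
\begin{equation}\label{final}
(\rho(G_i)-\lambda)(\rho(G_i)+2\lambda) \ge \lambda^2\mu_i/8 > 0 .
\end{equation}
Evaluating \eqref{e_def} at an eigenvector for $\lambda_1 = \lambda_1(G)$ and using $E \preceq 3\lambda^2I$, we get
\begin{equation}\label{strict}
\sum_i\mu_i \ge \|K-I\| \ge \frac{(\lambda_1-\lambda)(\lambda_1+2\lambda)}{3\lambda^2}.
\end{equation}
There are only finitely many partitions, so one of them occurs for a sequence of values $\lambda$ tending to $\lambda_k(G)$. By \eqref{final} and \eqref{strict}, it has both required properties.
\end{proof}

\section{Extremality of graphs $\cR_m$ and $\cD_{n,e}$}\label{sc_clique}

Proposition \ref{part_prop} lets us transfer results on the spectral radius to $\lambda_k$.

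\begin{proof}[Proof of Theorem \ref{size_th}]
Let $r = \lfloor m/k\rfloor$ and $\rho = \rho(\cR_r)$. The value $\rho$ is attained by $k$ disjoint copies of $\cR_r$ together with $m-kr$ isolated edges. Write $r = \binom q2+t$ with $0 \le t<q$. Then $\rho \ge q-1$, so for a large enough $C$,
\[
2m < 2k(r+1) \le k(\rho+1)(\rho+2) \le (k+5k/\rho)\rho^2 \le (k+c_1k^{-10})\rho^2 .
\]
Hence Proposition \ref{part_prop} applies to every graph $G$ with $m$ edges and $\lambda_k(G) \ge \rho$. Some $G_i$ has at most $r$ edges, and Theorem \ref{row_th} gives $\lambda_k(G) \le \rho(G_i) \le \rho$.

Suppose that $m = kr$ and $\lambda_k(G) = \rho$. Since $\rho(\cR_s)$ is strictly increasing in $s$, each $G_i$ has exactly $r$ edges and is $\cR_r$ up to isolated vertices. No inequality in Proposition \ref{part_prop} is strict, so $\rho(G) = \rho$. By the Perron--Frobenius theorem, each of the $k$ copies of $\cR_r$ is a component of $G$.
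\end{proof}

\begin{proof}[Proof of Theorem \ref{dense_th}]
Note that $n \ge 3kC_k$ is large. Take graphs $\cD_{n_i,e_i}$ attaining $\Delta_k(n-1,e)$. By adding pendant vertices, we may assume that $\sum n_i = n-1$. Then $\sum\binom{n_i-1}2 \ge e$ by convexity, so by adding edges we may assume that $\sum e_i = e$. Joining a new vertex to one vertex of each graph proves the lower bound.

Let $G \in \cC_{n,e}$ attain $\lambda = \Lambda_k(n,e)$, and let $m = n-1+e$. Taking $k$ cliques of order $\lfloor\sqrt{2e/k}\rfloor$ in the lower bound gives $\lambda \ge \sqrt{2e/k}-2$. For a large $C_k$, we thus have $2m \le (k+\eps)\lambda^2$ with $\eps = \min\{c_1k^{-10}, 0.01\}$. Apply Proposition \ref{part_prop}, and let a component of $G_i$ with the largest spectral radius have order $n_i$ and size $m_i = n_i-1+e_i$. Then $\sum m_i \le m$. Also, $\sum e_i \le e$, because the cycle spaces of edge-disjoint subgraphs are independent. Every $m_i$ is at least $\lambda^2/2$, and hence at most $(1+\eps)\lambda^2/2$. The graph $\cV_{n_i,e_i}$, if defined, becomes bipartite after the deletion of one edge, so its spectral radius is at most $\sqrt{m_i}+1<\lambda$. Theorem \ref{ste_th} now gives $\rho(\cD_{n_i,e_i}) \ge \lambda$.

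Consider $\cD_{n_i,e_i}$, with adjacency matrix $A$, spectral radius $\rho$, and the Perron vector $x$ that equals $1$ at the added universal vertex. Theorem \ref{ltz_th} gives $n_i \le \eps\lambda^2+1$. Consequently, the clique $K_q$ of $\cR_{e_i}$ has $q \ge \lambda/2$. Each of its vertices $u$ satisfies $(\rho+1)(1-x_u) \le 1+n_i/\rho$, so $x_u \ge \frac12$. Deleting a pendant vertex decreases $x\tp(A-\rho I)x$ by exactly $1/\rho$. This has two consequences.
\begin{enumerate}[label=\textbf{(\alph*)}]
\item If there are at least two pendant vertices, then $\rho(\cD_{n_i-1,e_i+1}) \ge \rho$. Indeed, this graph arises by deleting a pendant vertex and adding an edge $uv$ with $u \in K_q$, and $2x_ux_v \ge 1/\rho$.
\item Deleting at most $k$ pendant vertices lowers the spectral radius by at most $(k/\rho)/(q/4) \le 8k/\lambda^2$.
\end{enumerate}
As long as $\sum e_i \le e$, the $k$ graphs have at most $\sqrt{2ke}+3k \le 0.9n$ nonpendant vertices in total. If $\sum n_i > n+k-1$, then $\sum m_i \le m$ forces $\sum e_i<e$, and we can apply (a) to one of the graphs without changing its size. Repeating this, we reach $\sum n_i \le n+k-1$. By (b), we then have $\Delta_k(n-1,e) \ge \lambda - 8k/\lambda^2 \ge \lambda - C_k/e$.
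\end{proof}

\section{Comparison of the three constructions}\label{sc_comp}

We first solve a weighted problem for bipartite graphs with one small side. Let $U$ be a finite set whose nonempty subsets $S$ carry weights $w_S \ge 0$, and put
\begin{equation}\label{weights}
M = \sum_S w_S\one_S\one_S\tp, \qquad \nu = \sum_S w_S, \qquad x = \sum_S w_S(|S|-1).
\end{equation}
Here $\nu$ will measure vertices and $x$ will measure independent cycles.

\begin{lemma}\label{hub_lemma}
Suppose that $\lambda_j(M) \ge 1$. Then:
\begin{enumerate}[label=\textbf{(\roman*)}]
\item $\nu \ge F_j(x)$;
\item if $x<\frac12$ and $\nu<j+1-3x$, then some $j$-element set $T \subseteq U$ satisfies
\[
j \le (1-\theta_j)\nu + \theta_j\sum_S w_S|S\cap T| + \frac{x}{1-x}\sum_S w_S|S\setminus T| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $x \ge \frac12$, then $\nu = \tr M - x \ge j-\lfloor 2x\rfloor$, which together with $\nu \ge 0$ gives (i). If $x<\frac12$ and $\nu \ge j+1-3x$, then (i) follows from $3x-1 \le x^2/(1-x)$. We may therefore assume the hypotheses of (ii).

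Let $T$ consist of $j$ elements with the largest singleton weights, and let $d$ be the total weight of the other singletons. Write $\sum'$ for a sum over the sets meeting $T$, and put
\[
\nu_T = {\sum}' w_S, \qquad x_T = {\sum}' w_S(|S\cap T|-1), \qquad u = {\sum}' w_S|S\setminus T| .
\]
Then $x = x_T+u+x'$, where $x'$ is the contribution to $x$ of the sets disjoint from $T$. Split $M$ into its singleton part and the rest. Ky Fan's inequality gives
\[
j \le \sum_{i \in T}w_{\{i\}} + \sum_{|S|\ge2}w_S|S| = \nu-d+x,
\]
so $d<1-2x$. Write $M = \left[\begin{smallmatrix} M_1 & B\\ B\tp & M_2\end{smallmatrix}\right]$ with $M_1$ indexed by $T$. Then
\[
\|M_2\| \le \tr M_2 \le d+u+2x' \le d+x+x'<1 .
\]
Since $|S\cap T| \le |S|-1$ for $S \not\subseteq T$, the triangle and Cauchy--Schwarz inequalities give
\[
\|B\|_F^2 \le \Bigl({\sum}' w_S\sqrt{|S\cap T|\,|S\setminus T|}\Bigr)^2 \le u(x-x').
\]
Using $u \le x<1-x-d$, we see that $\Gamma = B(I-M_2)^{-1}B\tp$ satisfies
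\[
\tr\Gamma \le \frac{u(x-x')}{1-x-d-x'} \le \frac{ux}{1-x-d} \le \frac{x}{1-x}(u+d).
\]
By Lemma \ref{schur_lemma}, we have $\Gamma \ge 0$ and $\tr\bigl(Z_j(M_1-I+\Gamma)\bigr) \ge 0$. With \eqref{z_form}, or trivially if $j=1$, this yields
\begin{equation}\label{hub_ineq}
j \le \nu_T + \theta_jx_T + \frac{x}{1-x}(u+d).
\end{equation}
Since $\nu_T+d \le \nu$, $x_T+u \le x$ and $x/(1-x) \le 1$, we obtain $j \le \nu + x\max\{\theta_j, x/(1-x)\}$, which is (i). Statement (ii) follows from \eqref{hub_ineq} because $\nu_T+x_T = \sum w_S|S\cap T|$ and $u+d \le \sum w_S|S\setminus T|$.
\end{proof}

Next, we separate such a bipartite graph from the dense part of a graph with $O(n)$ edges. Splitting the vertices by degree to estimate eigenvalues is a familiar technique; see, e.g., \cite{KS}.

\begin{lemma}\label{split_lemma}
Fix $k$, $C$ and $\eps>0$, and let $n$ be large. Suppose that $G \in \cC_{n,e}$, $e \le Cn$ and $\lambda_k(G)>\eps\sqrt n$, and put $L = (\lambda_k(G)-\eps\sqrt n)^2$. Then there are disjoint vertex sets $U,W$ and an integer $0 \le c \le k$ with the following property. For the weights
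\[
w_S = |\{v \in W : N_G(v)\cap U = S\}|/L \qquad (\emptyset \ne S \subseteq U),
\]
the matrix $M$ from \eqref{weights} has at least $k-c$ eigenvalues not less than $1$, while $\nu \le n/L$ and $x + c/2 \le (e+\eps n)/L$.
\end{lemma}
\begin{proof}
Implied constants depend only on $C$. Choose a small $\delta_0>0$ and let $\delta_{i+1} = \delta_i^4$. By the pigeonhole principle, there is a $\delta = \delta_i$ with $i \le 1/\delta_0$ such that the degrees lying in $[\delta^4n,\delta n)$ sum to $O(\delta_0n)$. Let $U$ comprise the vertices of degree at least $\delta n$, let $W$ comprise those of degree below $\delta^{-2}$, and let $X$ be the rest. Then $|U| = O(1/\delta)$ and $|U\cup X| = O(\delta^2n)$. In particular, $|U \cup X| \le \eps n$.

Let $G'$ consist of the edges between $U$ and $W$, and let $G'' = G[X]$. The other edges fall into four groups:
\begin{itemize}
\item the $O(\delta n)$ edges from $U$ to $U\cup X$;
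\item the $O(\delta_0n)$ edges from $W$ to vertices of $X$ of degree at least $\delta^4n$;
\item the other edges from $W$ to $X$, with spectral radius at most $\sqrt{\delta^{-2}\delta^4n} = \delta\sqrt n$;
\item the edges inside $W$, with spectral radius at most $\delta^{-2}$.
\end{itemize}
For a small $\delta_0$ and a large $n$, deleting all four groups changes each eigenvalue by at most $\eps\sqrt n$. Since $G'$ and $G''$ are vertex-disjoint, there is a $c$ such that $G''$ has at least $c$, and $G'$ at least $k-c$, eigenvalues not less than $\sqrt L$. The squares of the positive eigenvalues of $G'$ are the nonzero eigenvalues of $LM$.

Without its isolated vertices in $W$, the graph $G'$ has $|U|+\nu L$ vertices and $(\nu+x)L$ edges. The graph $G''$ has at least $cL/2$ edges. The size of a subgraph of $G$ exceeds its order by at most $e$, so $xL + cL/2 \le e+|U\cup X| \le e+\eps n$.
\end{proof}

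\begin{proof}[Proof of Theorem \ref{asym_th}]
Fix a small $\gamma>0$. We show that $\Lambda_k(n,e)$ is within a factor $1+O(\gamma)$ of $\sqrt{\Phi_k(n,e)}$ once $n/k$ is large in terms of $\gamma$.

\medskip\noindent\emph{Case 1: $e \ge n/\gamma$.}
By \eqref{phi_bounds}, $\Phi_k(n,e) = (1+O(\gamma))2e/k$, and the upper bound follows from $\lambda_k \le \sqrt{2(n-1+e)/k}$. For the lower bound, take $k$ disjoint cliques of order
\[
\min\bigl\{\lfloor\sqrt{2e/k}\rfloor,\ \lfloor (n-4)/k\rfloor\bigr\} \ge \sqrt{2e/k}-3 .
\]
There are at most $(1-\frac1k)\frac{(n-4)^2}2 \le \binom n2-\frac{n^2}{2k}-n$ nonadjacent pairs, so Lemma \ref{pad_lemma} applies.

\medskip
In the other two cases, $e<n/\gamma$. Lemma \ref{pad_lemma} then applies to any graph of order at most $(1-\gamma+o(1))n$ and cyclomatic number at most $e$.

\medskip\noindent\emph{Case 2: $e<n/\gamma$ and $k \ge 1/\gamma$.}
The upper bound follows from Theorem \ref{ltz_th} and \eqref{phi_bounds}. Let $L = (1-\gamma)(n+2e)/(k+1)$ and $c = \min\{k,\lfloor 2e/L\rfloor\}$. Take $c$ cliques of order $\lfloor\sqrt L\rfloor$ and $k-c$ stars of order $\lfloor L\rfloor$, all disjoint. The cyclomatic number is at most $cL/2 \le e$. The cliques have at most $k\sqrt L = o(n)$ vertices. If $c<k$, then the stars have at most $(k+1)L-2e \le (1-\gamma)n$ vertices. Hence $\Lambda_k(n,e) \ge \sqrt L-2$, which suffices by \eqref{phi_bounds}.

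\medskip\noindent\emph{Case 3: $e<n/\gamma$ and $k<1/\gamma$.}
We may regard $k$ as fixed. For any $\eps>0$, Lemmas \ref{split_lemma} and \ref{hub_lemma}(i) give, in the notation of the former,
\[
\frac nL \ge \nu \ge F_{k-c}(x) = F_k\Bigl(x+\frac c2\Bigr) \ge F_k\Bigl(\frac{e+\eps n}L\Bigr).
\]
So $\Lambda_k(n,e) \le \sqrt{\Phi_k(n,e+\eps n)}+\eps\sqrt n$ for large $n$. The upper bound now follows from the uniform continuity of $\Phi_k(1,\cdot)$ on bounded intervals.

For the lower bound, write $\Phi = \Phi_k(n,e)$, $L = (1-\gamma)\Phi$ and $c = \min\{k,\lfloor 2e/\Phi\rfloor\}$. Take $c$ disjoint cliques of order $\lfloor\sqrt L\rfloor$. If $j = k-c>0$, put $y = e/\Phi-c/2 \in [0,\frac12)$ and add whichever of the following graphs has the smaller order.
\begin{enumerate}[label=\textbf{(\alph*)}]
\item Take $j-1$ stars of order $\lfloor L\rfloor$ and one copy of $K_{2,\lfloor yL\rfloor}$. Attach pendant vertices to one vertex of its two-vertex side until the degree is $\lceil\beta L\rceil$, where $\beta = 1-y^2/(1-y) \ge y$. Since $\left[\begin{smallmatrix}\beta & y\\ y & y\end{smallmatrix}\right]$ has the eigenvalue $1$, this component has $\rho^2 \ge L-O(1)$. The total order is $(j-y^2/(1-y))L+O_k(1)$.
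\item If $j \ge 4$, take $\cS_j(w,p)$ with $w = \lfloor yL/\binom j2\rfloor$ and $p = \lceil L\rceil-(j-2)w$. By \eqref{s_eig}, it has $\lambda_j^2 \ge L$. Its order is $(j-\theta_jy)L+O_k(1)$.
\end{enumerate}
The resulting graph has $\lambda_k \ge \sqrt L-2$ and cyclomatic number at most $e$. Its order is at most $LF_k(e/\Phi)+o(n) \le (1-\gamma+o(1))n$, as required.
\end{proof}

The range of $e$ in Theorem \ref{asym_th} cannot be enlarged by a constant factor. Indeed, let $k$ be fixed and $e/n \to \infty$. By Lemma \ref{core_lemma}, a graph with $\lambda_k \ge (1-o(1))\sqrt{2e/k}$ has at least $(1-o(1))\sqrt{2ke}$ vertices. The denser range contains Hong's problem and is not resolved here.

\section{Extremality of graph $\cS_k(w,p)$}\label{sc_sparse}

Lemma \ref{hub_lemma}(ii) identifies $k$ vertices that meet almost all the edges. A second Schur complement then removes the error terms.

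\begin{proof}[Proof of Theorem \ref{sparse_th}]
Write $\theta = \theta_k$ and $x_* = \theta/(1+\theta)<\frac12$. A direct calculation gives $k\alpha_k/(1+\theta\alpha_k) = x_*$. Fix $x_0$ with $k\alpha/(1+\theta\alpha)<x_0<x_*$, so that $\sigma = x_0/(1-x_0)$ is less than $\theta$. Implied constants depend on $k$ and $\alpha$.

Let $G \in \cC_{n,e}$ have $m$ edges and $\lambda = \lambda_k(G) \ge \sqrt{(n-3+\theta e)/k}$. Apply Lemma \ref{split_lemma} with a small $\eps$. Then $kL \ge n+\theta e-O(\eps n)$, so $x+c/2 \le x_0$. In particular, $c=0$. Moreover, $\nu+\theta x \le k+O(\eps)$. Since
\[
1-(3-\theta)x \ge 1-(3-\theta)x_* = \frac{(1-\theta)^2}{1+\theta}>0,
\]
we have $\nu<k+1-3x$. Let $T$ be given by Lemma \ref{hub_lemma}(ii), and let $m_T$ count the edges between $T$ and $W$. Then
\[
kL \le (1-\theta)n+\theta m_T+\sigma(m-m_T) = n+\theta(e-1)-(\theta-\sigma)(m-m_T).
\]
Hence $G-T$ has $m' \le m-m_T = O(\eps n)$ edges.

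Write $A(G) = \left[\begin{smallmatrix}A_1 & B\\ B\tp & A_2\end{smallmatrix}\right]$ with $A_1$ indexed by $T$. For a small $\eps$, we have $\|A_2\| \le \sqrt{2m'} \le \lambda/2$. By Lemma \ref{schur_lemma},
\[
P := \lambda A_1-\lambda^2I+\lambda B(\lambda I-A_2)^{-1}B\tp = BB\tp-\lambda^2I+\Gamma \succeq 0,
\]
where
\[
\Gamma = \lambda A_1+\frac1\lambda BA_2B\tp+\frac1\lambda BA_2(\lambda I-A_2)^{-1}A_2B\tp \ge 0 .
\]
The squares of the degrees in $G-T$ sum to at most $2(m')^2$. Therefore, for a small $\eps$ and a large $n$,
\[
\tr\Gamma \le k\Bigl(\frac{2m'}\lambda+\frac{4(m')^2}{\lambda^2}\Bigr) \le \frac{\theta m'}2 .
\]
Let $s_v = |N_G(v)\cap T|$ for $v \notin T$, and let $m''$ be the size of $G[T]$. From $\tr(Z_kP) \ge 0$ and \eqref{z_form}, we get
\begin{align*}
k\lambda^2 &\le \sum_{v\notin T}(1-\theta+\theta s_v)+\frac{\theta m'}2 = (1-\theta)(n-k)+\theta(m-m'-m'')+\frac{\theta m'}2\\
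&= n-3+\theta e-\frac{\theta m'}2-\theta m'' .
\end{align*}
This proves the bound. Equality forces $m' = m'' = 0$ and, by \eqref{z_form}, $s_v \in \{1,2\}$ for every $v \notin T$. It also forces $\tr(Z_kP)=0$, so $P = BB\tp-\lambda^2I$ is a multiple of $J$. Thus the vertices of $T$ have equal degrees and all their pairs have equally many common neighbors. In other words, $G \cong \cS_k(w,p)$, where $w \ge 1$ by connectedness. Conversely, $\cS_k(w,p)$ with $w \ge 1$ has $e = w\binom k2-k+1$. Hence $n-3+\theta e = kp+k(k-2)w$, and \eqref{s_eig} gives equality.

For arbitrary $n$ and $e$ in our range, let $w = \lfloor e/\binom k2\rfloor$, and let $p$ be maximal such that $\cS_k(w,p)$ has fewer than $n$ vertices. This graph has $n-1+e-O_k(1)$ edges, so Lemma \ref{pad_lemma} applies and yields $k\Lambda_k(n,e)^2 \ge n+\theta e-O_k(1)$.

Finally, let $x_*<x<\frac12$, so that $F_k(x)<k-\theta x$. If $e/n \to x/F_k(x)$, then Theorem \ref{asym_th} gives
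\[
\frac{k\Lambda_k(n,e)^2}{n+\theta e} \to \frac{k}{F_k(x)+\theta x}>1 .
\]
Since $x/F_k(x) \to \alpha_k$ as $x \to x_*$, the constant $\alpha_k$ is optimal.
\end{proof}

We have not optimized the exponent in Theorem \ref{size_th}, and we conjecture that its formula for the maximum holds for all $m \ge k \ge 1$. This is true when $m = k\binom q2$. Indeed, let $s^-$ be the sum of the squares of the negative eigenvalues. Theorem \ref{ltz_th}, applied to each component, shows that there are at most $s^-$ negative eigenvalues. By the Cauchy--Schwarz inequality, their moduli sum to at most $s^-$. Since the trace is zero, $\sum_{\lambda_i>0}\lambda_i(\lambda_i+1) \le 2m$, whence $\lambda_k \le q-1$.

\end{document}
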